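# Abelian covers of the projective line and a local Cornalba–Harris–Xiao inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kausz and Maugeais bounded the order of the canonical section of the Hodge bundle of a stable hyperelliptic curve, from above and below, by multiples of the conductor. We extend their theorem to all abelian covers of the projective line, in all characteristics and with arbitrary wild ramification. We construct a canonical section from the fixed-point divisors and compute its order exactly. For covers of prime degree the resulting constants are sharp. We also show that the statement is false for general Galois covers.

**Math. Subj. Class.:** 14G20, 14H10, 14H30, 14H37.
**Keywords:** stable curves, abelian covers, wild ramification, Hodge bundle, Deligne pairing.

## 1. Introduction

A generically smooth family of stable curves of genus $g\ge2$ defines two classes on its base: the Hodge bundle $\lambda$ and the divisor $\delta$ of singular fibres. Over a complete complex curve they satisfy the inequality of Cornalba–Harris [CH] and Xiao [X],
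$$(8g+4)\deg\lambda\ge g\deg\delta .$$
Over the spectrum $S$ of a discrete valuation ring, $\delta$ still has a degree $\delta_s$, the sum of the thicknesses of the geometric nodes. To give $\lambda$ a degree, one needs a section that depends only on the generic fibre. For a hyperelliptic curve $y^2+Q(x)y=P(x)$ with discriminant $\Delta$, such a section is
$$\Lambda_{\rm hyp}=\Delta^g\Big(\frac{dx}{2y+Q}\wedge\dots\wedge\frac{x^{g-1}dx}{2y+Q}\Big)^{\otimes 8g+4}.$$
Kausz [K], when $2$ is invertible, and Maugeais [M1, Théorème 1], in general, proved that
$$g^2\delta_s\ \ge\ \operatorname{Ord}_s(\Lambda_{\rm hyp})\ \ge\ g\,\delta_s. \tag{1}$$
The exact Cornalba–Harris identity behind (1) also holds in every characteristic: see Yamaki [Y] and the account in [dJ]. Matsusaka [Mat] treated non-semistable fibres in residue characteristic zero.

For other covers of the line, formulas for $\lambda$ are known when the theory of tame admissible covers applies [BR, §10], [KKZ], [GK], [F], [COS]. Enokizono [E] proved slope bounds for cyclic covers over $\mathbb C$. When the residue characteristic divides the degree, branch points can collide although the curve stays smooth, and the cover can become inseparable on some components. Compactifications have been constructed in degree $p$ [M2], [H], but we know of no analogue of (1) in the wild case beyond degree $2$.

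Let $G$ be an abelian group of order $n$. A *$G$-curve* is a smooth projective curve of genus $g\ge 2$ with an action of $G$ such that, on every fibre, the action is faithful and the quotient has genus $0$. Superelliptic curves, Fermat curves and Artin–Schreier–Witt covers of the line are examples. We allow rational powers of sections; see the convention below.

**Theorem 1.** *To every $G$-curve one can attach a trivialization $\Lambda_G$ of $\lambda^{\otimes12}$, compatible with isomorphisms and base change, with the following properties. Let $S$ be the spectrum of any discrete valuation ring, and let $\mathcal C\to S$ be a stable curve whose generic fibre is a $G$-curve.*

*(a) One has*
$$g^2\delta_s\ \ge\ \operatorname{Ord}_s(\Lambda_G)\ \ge\ \frac{3g+n-2}{2g+n-1}\,\delta_s .$$

*(b) If $n=p$ is prime, then*
$$g^2\delta_s\ \ge\ \frac{2g+p-1}{p+1}\operatorname{Ord}_s(\Lambda_G)\ \ge\ \frac{4(p-1)}{p^2}\,g\,\delta_s .$$

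*(c) If $n=2$, then $\Lambda_G^{2g+1}=\Lambda_{\rm hyp}^3$.*

Thus (1) is the case $p=2$ of (b). The inequalities come from an exact formula for $\operatorname{Ord}_s(\Lambda_G)$ (Theorem 13), which for $n=2$ is the Cornalba–Harris identity. Both bounds in (b) are attained for every $p$, in infinitely many genera. The upper bound in (a) is attained in every even genus.

For cyclic groups of any order, a second section satisfies the finer upper bound of (b). Let $h$ be the largest multiplicity of a character of $G$ in the $\ell$-adic $H^1$ of the geometric generic fibre. For a tame cyclic cover, $h+2$ is the number of branch points.

**Theorem 2.** *If $G$ is cyclic, there is a trivialization $\Lambda_{\rm cyc}$ of $\lambda^{\otimes 12}$, compatible with isomorphisms and base change, such that for every $\mathcal C\to S$ as above*
$$\frac{(n^2-1)h^2}{4(h+1)}\,\delta_s\ \ge\ \operatorname{Ord}_s(\Lambda_{\rm cyc})\ \ge\ \frac{3(2g+n-2)}{n(2g+1)}\,\delta_s .$$

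This upper bound is attained for every $n$. For composite $n$ we do not claim that the lower constants in Theorems 1(a) and 2 are optimal.

**Corollary 3.** *(a) Consider a stable curve over a smooth projective curve in any characteristic, whose generic fibre is a $G$-curve. The inequalities of Theorems 1 and 2 hold with $12\deg\lambda$ and $\deg\delta$ in place of $\operatorname{Ord}_s$ and $\delta_s$.*

*(b) The abelian covers of the line form a closed affine subscheme of the coarse moduli scheme $M_g$ over $\mathbb Z$.*

The natural next statement would be Theorem 1 for all Galois covers of the line. It is false, whatever section and constants are chosen.

**Theorem 4.** *There are a finitely generated extension $K$ of $\overline{\mathbb F}_2$ and a Galois cover $C\to\mathbb P^1_K$ of genus $37$, with group $\mathfrak A_4$, with the following property. No basis of a positive power of $\lambda$ has order $0$ at all the discrete valuations of $K$ where $C$ has good reduction.*

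Our method needs neither (1) nor a lifting theorem. The graphs of two automorphisms $\tau$ and $\tau\sigma$ coincide over the fixed scheme of $\sigma$. This gives relations between Deligne pairings which hold over any base. For an abelian cover of the line there are enough relations to trivialize $\langle\omega,\omega\rangle$. They extend to a semistable model without correction once the diagonal is replaced by the logarithmic diagonal, a device we take from Kato and Saito [KS]. Deligne pairings with the Weierstrass divisor were used to study $\Lambda_{\rm hyp}$ by de Jong [dJ].

Section 2 constructs the sections and Section 3 studies semistable models. Section 4 proves the exact formula, and Section 5 deduces the inequalities. Section 6 proves Theorem 4. Appendix A expresses $\Lambda_G$ through discriminants, and Appendix B gives the cases of equality.

**Convention.** Schemes are noetherian and curves have geometrically connected fibres. We write $S=\operatorname{Spec}R$, where $R$ has fraction field $K$, residue field $k$ and uniformizer $t$.

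Line bundles are written additively, with rational coefficients. An isomorphism is an isomorphism between $l$-th powers for some $l\ge1$, and two isomorphisms are identified when they have a common power. In particular signs play no role. If a trivialization is given by a basis of the $l$-th power, its order is $1/l$ times the order of that basis. The trivial character is $\mathbf 1$.

## 2. Construction of the canonical section

### 2.1 Reminders on the Deligne pairing

Two line bundles $L,M$ on a flat projective curve over $T$ define a line bundle $\langle L,M\rangle$ on $T$. This pairing is functorial, symmetric, bilinear and compatible with base change [D, §6]. We use the following standard properties.

- **(P1)** If $D$ is an effective Cartier divisor, flat over $T$, then $\langle\mathcal O(D),M\rangle=N_{D/T}(M|_D)$. Multiplication on $L$ by a unit $u$ of $T$ induces multiplication by $u^{\deg M}$.
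- **(P2)** For a morphism $f$ of degree $n$ between smooth curves, or between normal models over $S$, one has $\langle f^*L,f^*M\rangle=n\langle L,M\rangle$.
- **(P3)** If $V$ is a vertical divisor on a regular model over $S$, the evident generic trivialization of $\langle\mathcal O(V),M\rangle$ has order $V\cdot M$.
- **(P4)** For smooth curves there is a canonical isomorphism $12\lambda\simeq\langle\omega,\omega\rangle$. For stable curves it extends to $12\lambda\simeq\langle\omega,\omega\rangle+\mathcal O(\delta)$ ([Mu, Theorem 5.10], [MB, Théorème 2.1]).

For a smooth curve $Y\to T$ of genus $0$, the bundle $\langle\omega_Y,\omega_Y\rangle$ has a canonical trivialization. Indeed, for $\mathbb P^1_{\mathbb Z}$ it has a basis, unique up to sign. This basis is invariant under $\mathrm{PGL}_2$, which has no nontrivial character, so it descends to every $Y$.

### 2.2 Fixed-point divisors

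Let $C\to T$ be a $G$-curve and $f:C\to Y=C/G$ the quotient. At a geometric point with stabilizer $I$, the completed local ring has the form $\mathcal O[[z]]$. Its ring of invariants is $\mathcal O[[\prod_{\sigma\in I}\sigma^*z]]$, over which it has the basis $1,z,\dots,z^{|I|-1}$. Thus $Y$ is smooth, its formation commutes with base change, and $f$ is flat (see [BM]). The different of $f$ is generated by
$$\prod_{\sigma\in I\setminus\{1\}}(z-\sigma^*z). \tag{2}$$

For $\sigma\in G$ put $\gamma_\sigma=(1,\sigma):C\to C\times_TC$. Let $L_\sigma$ be the pull-back by $\gamma_\sigma$ of the line bundle of the diagonal. Then $L_1=-\omega$. For $\sigma\ne1$ we have $L_\sigma=\mathcal O(D_\sigma)$, where $D_\sigma$ is the fixed scheme of $\sigma$. This relative Cartier divisor depends only on the subgroup $\langle\sigma\rangle$. It is $G$-invariant because $G$ is abelian.

The maps $\gamma_\tau$ and $\gamma_{\tau\sigma}$ agree on $D_\sigma$. Hence $L_\tau-L_{\tau\sigma}$ is canonically trivial on $D_\sigma$, and (P1) gives a trivialization
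$$\langle L_\sigma,\ L_\tau-L_{\tau\sigma}\rangle\simeq0\qquad(\sigma\ne1). \tag{3}$$

For a character $\chi$ of $G$, set
$$A_\chi=-\sum_{\sigma\in G}\chi(\sigma)L_\sigma .$$
This is a line bundle, because the sum of $\chi$ over the generators of a cyclic subgroup is an integer. Galois conjugate characters give the same bundle. By (2) and orthogonality of characters,
$$A_{\mathbf 1}=f^*\omega_Y,\qquad \sum_\chi A_\chi=n\,\omega. \tag{4}$$
Write $\deg A_\chi=nh_\chi$. Then $h_{\mathbf 1}=-2$. For $\chi\neq\mathbf 1$, the Lefschetz formula shows that $h_\chi$ is the multiplicity of $\chi$ in the $H^1$ of a geometric fibre.

**Lemma 5.** *For all characters $\psi,\chi$, the trivializations (3) induce an isomorphism $\langle A_\psi,A_\chi\rangle\simeq\langle A_{\psi\chi},A_\chi\rangle$.*

*Proof:* Regard the $L_\sigma$ as symbols indexed by the cyclic subgroups of $G$. Bilinearity gives the formal identity
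$$\langle A_{\psi\chi}-A_\psi,A_\chi\rangle=\sum_{\sigma\ne1}\sum_\tau\psi(\sigma)\chi(\sigma\tau)\,\langle L_\sigma,L_\tau-L_{\tau\sigma}\rangle .$$
The left side has integer coefficients. The identity therefore remains true when each coefficient on the right is replaced by the average of its conjugates over $\mathbb Q$. The right side is then a rational combination of the bundles in (3). $\square$

### 2.3 The sections $\Lambda_G$ and $\Lambda_{\rm cyc}$

By (P2) and (4), the bundle $\langle A_{\mathbf 1},A_{\mathbf 1}\rangle=n\langle\omega_Y,\omega_Y\rangle$ is canonically trivial. So any isomorphism $A_\chi\simeq-\frac{h_\chi}2A_{\mathbf 1}$ trivializes both $\langle A_{\mathbf 1},A_\chi\rangle$ and $\langle A_\chi,A_\chi\rangle$.

**Proposition 6.** *For $\chi\ne\mathbf 1$ there is a unique isomorphism $\iota_\chi:A_\chi\simeq-\frac{h_\chi}2A_{\mathbf 1}$ for which these two trivializations correspond under Lemma 5 with $\psi=\mathbf 1$.*

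*Proof:* Since $D_\sigma$ is invariant, $nD_\sigma$ is the pull-back of its norm. Hence $A_\chi-A_{\mathbf 1}$, and so $A_\chi$, comes from $Y$. A bundle of degree $0$ on $Y$ comes from $T$. Locally on $T$, isomorphisms $A_\chi\simeq-\frac{h_\chi}2A_{\mathbf 1}$ therefore exist, and they form a torsor under $\mathcal O_T^*\otimes\mathbb Q$.

By (P1), multiplying one of them by $u$ changes the ratio of the two trivializations by $u^{\pm2n(h_\chi+1)}$. As $h_\chi+1\ne0$, exactly one choice makes the ratio $1$. These local choices glue. $\square$

We let $\iota_{\mathbf 1}$ be the identity.

**Definition 7.** By (4), the sum of the $\iota_\chi$ is an isomorphism $n\omega\simeq-(g-1)A_{\mathbf 1}$. It trivializes $\langle\omega,\omega\rangle$. We define $\Lambda_G$ as the corresponding trivialization of $12\lambda$ under (P4).

Now let $G$ be cyclic. Consider the moves $(\psi,\chi)\mapsto(\psi\chi^{\pm1},\chi)$ and $(\psi,\chi)\mapsto(\chi,\psi)$. By Euclid's algorithm they carry any pair $(\psi,\chi)$ to a pair $(\mathbf 1,\xi)$, where $\xi$ generates the same subgroup as $\psi$ and $\chi$. Fix such a sequence of moves for each pair. Lemma 5 then gives $\langle A_\psi,A_\chi\rangle\simeq\langle A_{\mathbf 1},A_\xi\rangle$, and $\iota_\xi$ trivializes the latter bundle.

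**Definition 8.** Summing over all pairs trivializes $n^2\langle\omega,\omega\rangle=\sum_{\psi,\chi}\langle A_\psi,A_\chi\rangle$. Let $\Lambda^*$ be the corresponding trivialization of $12\lambda$, and put
$$\Lambda_{\rm cyc}=\Lambda_G^{\,3/(2g+1)}\cdot(\Lambda^*)^{(2g-2)/(2g+1)} .$$

All these constructions commute with base change and with isomorphisms of $G$-curves.

## 3. Semistable abelian covers

### 3.1 The model and its quotient

Let $\mathcal C\to S$ be as in Theorem 1. An extension of discrete valuation rings multiplies $\operatorname{Ord}_s$ and $\delta_s$ by its ramification index. We may therefore assume that $R$ is complete, that $k$ is algebraically closed, and that all nodes of $\mathcal C$ have even thickness.

Let $X$ be the minimal regular model. The group $G$ acts on it. The fibre $X_s$ has $\delta_s$ nodes. The sheaf $\omega=\omega_{X/S}$ is the pull-back of $\omega_{\mathcal C/S}$, so it has nonnegative degree on each component. The dual graph of $X_s$ is obtained by cutting each edge of the stable graph into an even number of pieces. Hence the components are smooth, and no element of $G$ exchanges the two branches of a node.

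The quotient $Y=X/G$ is semistable. The map $f:X\to Y$ sends smooth points to smooth points, and it sends a node $x$ to a node of thickness $|G_x|$ [L, Proposition 10.3.48]. The fibre $Y_s$ is a tree of projective lines. Its nodes correspond to the $G$-orbits $\Sigma$ of nodes of $X_s$. We write $q_\Sigma=|\Sigma|$.

**Lemma 9.** *The canonical trivialization of $\langle\omega_{Y/S},\omega_{Y/S}\rangle$ over $K$ has order $-\sum_\Sigma n/q_\Sigma$.*

*Proof:* The dualizing sheaf of the minimal desingularization of $Y$ is the pull-back of $\omega_{Y/S}$. Its special fibre is a tree with $\sum n/q_\Sigma$ nodes, so this model is obtained from $\mathbb P^1_R$ by that number of blow-ups. The order is $0$ for $\mathbb P^1_R$. By (P2) and (P3), each blow-up lowers it by $1$. $\square$

### 3.2 Extension of the fixed-point divisors

For $\sigma\ne1$, the fixed scheme of $\sigma$ is a Cartier divisor on the complement of the nodes. Let $\mathcal D_\sigma$ be its unique extension to a divisor on $X$. It may have vertical components.

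Extend $L_\sigma$ to $X$ as $\mathcal O(\mathcal D_\sigma)$, extend $L_1$ as $-\omega$, and define $A_\chi$ by the same formula as before. For a union $Z$ of components of $X_s$, let $Z^\circ$ be $Z$ with all nodes of $X_s$ removed.

**Proposition 10.** *(a) The identities (4) hold on $X$.*

*(b) The trivializations (3) have order $0$.*

*(c) If $Z$ is $G$-stable, then $L_\sigma\cdot Z=\sum_i(-1)^i\operatorname{tr}\big(\sigma,H^i_c(Z^\circ,\mathbb Q_\ell)\big)$.*

*Proof:* (a) The action on $X$ is faithful, so formula (2) holds at the smooth points of $X_s$. The nodes have codimension $2$ in $X$, and (a) follows.

(b) At a node $x$, choose local equations $z,w$ of the two components with $zw=t$. Near $(x,x)$, the product $X\times_SX$ is étale over the scheme $z_1w_1=z_2w_2=t$. Blow up the ideal $(z_1,z_2)$ in a small neighbourhood of $(x,x)$. This changes nothing outside $(x,x)$. Doing it at every node gives a scheme $W\to X\times_SX$.

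In the chart $z_2=uz_1$, $w_1=uw_2$, the strict transform $\tilde\Delta$ of the diagonal has equation $u=1$. So $\tilde\Delta$ is a Cartier divisor isomorphic to $X$. Its conormal sheaf is $\omega$, since $u-1$ corresponds to $dz/z$.

If $\sigma$ fixes $x$, it preserves the branches, so $u_\sigma=\sigma^*z/z$ is a unit. Hence $\gamma_\sigma$ lifts to $\tilde\gamma_\sigma:X\to W$, with $\tilde\gamma_\sigma^*u=u_\sigma$. It follows that $L_\sigma=\tilde\gamma_\sigma^*\mathcal O(\tilde\Delta)$ for every $\sigma$. For $\sigma\neq1$, the divisor $\mathcal D_\sigma$ has equation $u_\sigma=1$ at $x$, and it is contained in the fixed scheme of $\sigma$.

We claim that $\tilde\gamma_\tau$ and $\tilde\gamma_{\tau\sigma}$ agree on $\mathcal D_\sigma$. Their projections to $X\times_SX$ agree there. It remains to compare the coordinate $u$ at a node of $\mathcal D_\sigma$ fixed by $\tau$. At such a node,
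$$u_{\tau\sigma}=\sigma^*(u_\tau)\,u_\sigma\equiv u_\tau\pmod{u_\sigma-1},$$
which proves the claim.

So the generic trivialization of $M=L_\tau-L_{\tau\sigma}$ on $D_\sigma$ extends to $\mathcal D_\sigma$. Write $\mathcal D_\sigma=H+V$, with $H$ horizontal and $V$ vertical. The norm from $H$ of this trivialization is a basis of $\langle\mathcal O(H),M\rangle$, and $V\cdot M=0$. Now (P3) gives (b).

(c) Let $E$ be a component. If $\sigma E\ne E$, then $\sigma$ has no fixed point on $E$, and $L_\sigma\cdot E=0$.

If $\sigma$ is the identity on $E$, then $\sigma=1$ or $E\subset\mathcal D_\sigma$. In both cases $L_\sigma|_E\simeq-\omega|_E$, whose degree is the Euler characteristic of $E^\circ$.

Otherwise $\sigma$ is a nontrivial automorphism of $E$. The local equations show that $\mathcal D_\sigma|_E$ is its fixed divisor, with the multiplicity lowered by $1$ at each fixed node. By the Lefschetz formula, its degree is the alternating trace on $H^*_c(E^\circ)$. Summing over $E\subset Z$ gives (c). $\square$

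### 3.3 Invariants of a node

Let $x$ be a node of $X_s$, with orbit $\Sigma$ and $q=q_\Sigma$. Its image cuts the tree $Y_s$ in two. Taking preimages gives $X_s=X'\cup X''$, where $X'$ and $X''$ are $G$-stable and meet exactly in $\Sigma$.

**Definition 11.** Put $d'=\omega\cdot X'$ and $h'_\chi=\frac1nA_\chi\cdot X'$. Define $d''$ and $h''_\chi$ in the same way, and set
$$b_\chi=\frac{h'_\chi h''_\chi}{h_\chi+1}.$$

By Proposition 10(c), $h'_\chi$ is the multiplicity of $\chi$ in the virtual representation $-\sum_i(-1)^iH^i_c(X'^\circ)$. It is thus an integer determined by the action of $G$ on $X_s$. We have
$$h'_\chi+h''_\chi=h_\chi,\qquad \sum_\chi h'_\chi=d'\ge0,\qquad d'+d''=2g-2 .$$

Let $G'\supset G_x$ be the stabilizer of the connected component of $X'$ containing $x$.

**Lemma 12.** *If $\chi$ is trivial on $G'$, then $h'_\chi=-1$. If $\chi$ is trivial on $G_x$ but not on $G'$, then $h'_\chi\ge1$. In all other cases $h'_\chi\ge0$. Moreover, if $G'=G_x$, then $d'\ge q$. The analogous statements hold for $X''$.*

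*Proof:* The group $G$ permutes the connected components of $X'$ transitively. The virtual representation above is therefore induced from $G'$, so $h'_\chi$ depends only on $\chi|_{G'}$. The number $h'_{\mathbf 1}$ is the degree of $\omega_{Y/S}$ on one side of a node of $Y_s$, which is $-1$.

Let $\tilde X'$ be the normalization of $X'$ and $\Gamma'$ its dual graph. Then $X'^\circ$ is $\tilde X'$ minus $\Sigma$ and minus two points for each edge of $\Gamma'$. No element of $G$ reverses an edge. Writing a $G$-set for its permutation representation, we obtain
$$\begin{aligned}-\sum_i(-1)^i[H^i_c(X'^\circ)]&=[H^1(\tilde X')]-2[\text{vertices}]+2[\text{edges}]+[\Sigma]\\&=[H^1(\tilde X')]+2[H_1(\Gamma')]+[G/G_x]-2[G/G'].\end{aligned}$$
This gives the two lower bounds.

If $G'=G_x$, then $X'$ has $q$ connected components, each meeting $X''$ once. The degree of $\omega$ on each of them is odd and nonnegative, so $d'\geq q$. $\square$

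In particular $b_\chi\ge0$ unless $h'_\chi$ or $h''_\chi$ equals $-1$. In that case $b_\chi=-1$ and $\chi$ is trivial on $G_x$.

## 4. A formula for the order of the canonical section

### 4.1 Statement

Let $J(m)=m^2\prod_{p\mid m}(1-p^{-2})$ be the number of pairs generating $\mathbb Z/m\mathbb Z$. For cyclic $G$, write $b_m$ for the common value of $b_\chi$ on the characters of order $m$.

**Theorem 13.** *With sums over the nodes $x$ of $X_s$, one has*
$$\operatorname{Ord}_s(\Lambda_G)=\sum_x\Big(1+\frac{N(x)}{q^2}\Big),\qquad N(x)=d'd''-(2g-2)\sum_\chi b_\chi .$$
*If $G$ is cyclic, the same formula holds for $\Lambda^*$ with $N(x)$ replaced by $N^*(x)=\sum_{m\mid n}J(m)\,b_m$.*

Put $e=(d'+1)(d''+1)$. Since $b_{\mathbf 1}=-1$, we have
$$N(x)+1=e-(2g-2)\sum_{\chi\ne\mathbf 1}b_\chi,\qquad 2g-1\le e\le g^2. \tag{5}$$

**Corollary 14.** *Let $n=p$ be prime. For every node, $X'$ and $X''$ are connected. If $i$ denotes the arithmetic genus of $X'$, then*
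$$\frac{2g+p-1}{p+1}\operatorname{Ord}_s(\Lambda_G)=\sum_{x\text{ fixed}}4i(g-i)\ +\sum_{x\text{ not fixed}}\frac{4(i+p-1)(g-i)}{p^2}.$$
*Here $1\le i\le g-1$ in the first sum, and $0\le i\le g-p+1$ in the second.*

*Proof:* If $G'$ were trivial, Lemma 12 would give $d'=-p<0$. So $X'$ is connected, and so is $X''$. Hence $d'=2i-2+q$, and $X''$ has arithmetic genus $g-q+1-i$. Together with $d',d''\ge0$, this gives the ranges of $i$.

The nontrivial characters are conjugate. For them, $h'_\chi=\frac{d'+1}{p-1}$, $h''_\chi=\frac{d''+1}{p-1}$ and $h_\chi=\frac{2g}{p-1}$. By (5),
$$N(x)+1=\frac{(p+1)\,e}{2g+p-1}.$$
If $q=1$, then $e=4i(g-i)$. If $q=p$, use
$$e+(p-1)(2g+p-1)=(d'+p)(d''+p)=4(i+p-1)(g-i).\qquad\square$$

### 4.2 Proof of Theorem 13

Let $\mathcal V$ be the space of formal sums $aA_{\mathbf 1}+V$, where $a\in\mathbb Q$ and $V$ is a $G$-invariant vertical $\mathbb Q$-divisor. The pairing of two elements $L,M$ of $\mathcal V$ is trivialized over $K$. Let $L\cdot M$ be the order of this trivialization. This is a symmetric bilinear form, which by (P3) extends the usual intersection with vertical divisors. Lemma 9 and (P2) give
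$$A_{\mathbf 1}\cdot A_{\mathbf 1}=-n^2\sum_\Sigma\frac1{q_\Sigma},\qquad A_{\mathbf 1}\cdot X_s=-2n.$$

For each orbit put $V_\Sigma=\frac12X_s-X'$. Then $V_\Sigma\cdot V_\Sigma=-q_\Sigma$, and $V_\Sigma$ is orthogonal to $X_s$ and to $A_{\mathbf 1}$. It is also orthogonal to $V_{\Sigma'}$ for $\Sigma'\ne\Sigma$. Indeed, $V_\Sigma$ has total degree $0$, and it has nonzero degree only on components through $\Sigma$, which all lie on one side of $\Sigma'$. Counting the vertices of the tree $Y_s$, we see that $A_{\mathbf 1}$, $X_s$ and the $V_\Sigma$ form a basis of $\mathcal V$.

Let $L\in\mathcal V$ have degree $nl$ on $X_s$, and degrees $nl'_\Sigma$ and $nl''_\Sigma$ on the two sides of $\Sigma$. For some $c\in\mathbb Q$,
$$L=-\frac l2A_{\mathbf 1}+cX_s+\sum_\Sigma\frac{n(l'_\Sigma-l''_\Sigma)}{2q_\Sigma}V_\Sigma .$$
The element $L+lA_{\mathbf 1}$ has the same expression with the sign of the first term changed. In their product the terms involving $c$ cancel, and we get
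$$L\cdot(L+lA_{\mathbf 1})=n^2\sum_\Sigma\frac{l^2-(l'_\Sigma-l''_\Sigma)^2}{4q_\Sigma}=n^2\sum_\Sigma\frac{l'_\Sigma l''_\Sigma}{q_\Sigma}. \tag{6}$$

The generic isomorphism $\iota_\chi$ identifies $A_\chi$ on $X$ with $-\frac{h_\chi}2A_{\mathbf 1}+V$, for a vertical $\mathbb Q$-divisor $V$. The degrees of $V$ on the components are $G$-invariant. So $V$ differs from its average under $G$ by a multiple of $X_s$, and $V$ is invariant. We may thus regard $A_\chi$ as an element of $\mathcal V$.

By Proposition 10(b), the isomorphisms of Lemma 5 extend over $S$. The defining property of $\iota_\chi$ then gives $A_\chi\cdot A_\chi=A_{\mathbf 1}\cdot A_\chi$. Applying (6) to $A_\chi$, we find
$$A_{\mathbf 1}\cdot A_\chi=n^2\sum_\Sigma\frac{b_\chi}{q_\Sigma}. \tag{7}$$
Now apply (6) to $n\omega=\sum_\chi A_\chi$, for which $(l,l',l'')=(2g-2,d',d'')$. With (7), this yields
$$\omega\cdot\omega=\sum_\Sigma\frac1{q_\Sigma}\Big(d'd''-(2g-2)\sum_\chi b_\chi\Big)=\sum_x\frac{N(x)}{q^2}.$$
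By (P4), $\operatorname{Ord}_s(\Lambda_G)=\omega\cdot\omega+\delta_s$. This is the first formula.

For $\Lambda^*$, the chosen trivialization of $\langle A_\psi,A_\chi\rangle$ has order $A_{\mathbf 1}\cdot A_\xi$, again by Proposition 10(b). There are $J(m)$ pairs for which $\xi$ has order $m$. The second formula now follows from (7) and (P4). $\square$

## 5. Proof of the inequalities

### 5.1 Abelian groups

**Proposition 15.** *Every node satisfies $\dfrac{g-1}{2g+n-1}\le\dfrac{N(x)}{q^2}\le g^2-1$.*

*Proof:* At most $q$ of the $b_\chi$ are negative, and those equal $-1$. Hence
$$N(x)\le(g-1)^2+(2g-2)q\le(g^2-1)q^2 .$$

For the lower bound, put $\alpha=\frac{d''}{2g-2}$ and $\beta=\frac{d'}{2g-2}$, so that $\alpha+\beta=1$. Exchanging the two sides if necessary, assume $\alpha\ge\frac12$. Set
$$T_\chi=\alpha^2h'_\chi+\beta^2h''_\chi-b_\chi .$$
Then $\sum_\chi T_\chi=N(x)/(2g-2)$. With $\varepsilon=q/(2g+n-1)\le1$, we must prove
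$$\sum_\chi T_\chi\ge q\varepsilon/2. \tag{8}$$

Direct expansion gives
$$(h_\chi+1)T_\chi=\alpha^2h'_\chi+\beta^2h''_\chi+(\alpha h'_\chi-\beta h''_\chi)^2, \tag{9}$$
and
$$T_\chi=\begin{cases}\beta^2(h''_\chi+1)+2\alpha\beta&\text{if }h'_\chi=-1,\\ \alpha^2(h'_\chi+1)+2\alpha\beta&\text{if }h''_\chi=-1.\end{cases} \tag{10}$$
By Lemma 12, all the $T_\chi$ are therefore nonnegative.

Suppose first that $G'=G_x$. Then $q$ characters have $h'_\chi=-1$, and $d'\ge q$. So $\sum T_\chi\ge2\alpha\beta q\ge q^2/(2g-2)$, which implies (8).

Suppose now that $G'\ne G_x$. Put $w_\chi=h_\chi+1$ for $\chi\ne\mathbf 1$, put $w_{\mathbf 1}=0$, and let
$$F_\chi=T_\chi+\tfrac12\varepsilon^2w_\chi\ \ge 0 .$$
Since $\sum w_\chi=2g+n-1$, inequality (8) is equivalent to $\sum F_\chi\ge q\varepsilon$.

Let $a=[G:G']\le q/2$. The $a$ characters trivial on $G'$ satisfy $F_\chi\ge2\alpha\beta$, by (10). We claim that each of the other $q-a$ characters trivial on $G_x$ satisfies
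$$F_\chi\ge\varepsilon\qquad\text{and}\qquad F_\chi+2\alpha\beta\ge2\varepsilon .$$
Granting this, pair each character of the first kind with a different character of the second kind. We obtain $\sum F_\chi\ge2a\varepsilon+(q-2a)\varepsilon=q\varepsilon$, as required.

To prove the claim, note that $h'_\chi\ge1$ by Lemma 12, and that either $h''_\chi=-1$ or $h''_\chi\ge1$.

If $h''_\chi=-1$, then (10) gives $T_\chi\ge2\alpha\ge1\geq\varepsilon$. Moreover
$$F_\chi+2\alpha\beta\ge2\alpha(2-\alpha)+\tfrac12\varepsilon^2\ge\tfrac32+\tfrac12\varepsilon^2\ge2\varepsilon .$$

If $h''_\chi\ge1$, write $h'_\chi=1+i$ and $h''_\chi=1+j$. Then (9) gives $w_\chi T_\chi\ge\alpha^2+\beta^2\ge\frac12$, and
$$w_\chi(T_\chi+2\alpha\beta)=2+3\alpha^2i+3\beta^2j+(\alpha i-\beta j)^2\ge2 .$$
Both parts of the claim now follow from the inequality of arithmetic and geometric means. $\square$

*Proof of Theorem 1:* Part (a) follows from Theorem 13 and Proposition 15. For (b), use Corollary 14. The terms of its first sum lie between $4(g-1)$ and $g^2$. The terms of its second sum lie between $4(p-1)g/p^2$ and $(g+p-1)^2/p^2$. All of them therefore lie between $4(p-1)g/p^2$ and $g^2$. Part (c) is Proposition 18 below. $\square$

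### 5.2 Cyclic groups

*Proof of Theorem 2:* Let $\varphi$ be Euler's function. By Theorem 13, (5) and Definition 8, a node contributes $1+(B-1)/q^2$ to $\operatorname{Ord}_s(\Lambda_{\rm cyc})$, where
$$(2g+1)B=3e+(2g-2)\sum_{1<m\mid n}\big(J(m)-3\varphi(m)\big)b_m .$$
The coefficients $J(m)-3\varphi(m)$ are nonnegative for $m>1$. Their sum over the divisors $m>1$ of an integer $a$ is $(a-1)(a-2)$.

Put $\mu=\frac{h^2}{4(h+1)}$. For $m>1$ we have $b_m\le\mu$, so
$$B\le\frac{3g^2+(2g-2)(n-1)(n-2)\mu}{2g+1}.$$
The right side increases with $g$, and $2g\le(n-1)h$. At $2g=(n-1)h$ it equals $(n^2-1)\mu$, which is at least $1$. Hence $1+(B-1)/q^2\le(n^2-1)\mu$.

For the lower bound, a negative $b_m$ equals $-1$ and has $m\mid q$. Therefore
$$(2g+1)B\ge3(2g-1)-(2g-2)(q-1)(q-2).$$
It follows that
$$1+\frac{B-1}{q^2}\ \ge\ \frac{3(2g+q-2)}{q(2g+1)}\ \ge\ \frac{3(2g+n-2)}{n(2g+1)}.\qquad\square$$

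### 5.3 Global consequences

*Proof of Corollary 3:* For (a), sum over the closed points of the base.

For (b), choose a finite surjective map from a scheme $\bar T$ to the stack of stable curves of genus $g$ over $\mathbb Z$ [LMB, Théorème 16.6]. The class $12\lambda-\delta$ is ample on $\overline M_g$ in every characteristic [Mu, Corollary 5.18], so it is ample on $\bar T$. Let $T\subset\bar T$ be the locus of smooth curves.

The automorphism scheme is finite and unramified over $T$ [DM, Theorem 1.11]. Hence only finitely many groups $G$ occur, and for each of them the structures of $G$-curve are parametrized by a finite $T$-scheme. Let $Z$ be the normalization of an irreducible component of one of these schemes. Let $\bar Z$ be the normalization of $\bar T$ in the function field of $Z$. Then $\bar Z$ is finite over $\bar T$, and $Z$ is the complement of $\delta$ in $\bar Z$.

Apply Theorem 1(a) at the points of codimension $1$ of $\bar Z$. It shows that the ample divisor $\operatorname{div}(\Lambda_G)-\delta$ is effective, with support exactly $\bar Z\setminus Z$. So $Z$ is affine.

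The locus of abelian covers is the image of the disjoint union of the schemes $Z$ under a finite map to $M_g$. It is therefore closed. With its reduced structure it is affine, by Chevalley's theorem [EGA, 6.7.1]. $\square$

## 6. A non-abelian counterexample

### 6.1 Construction of the curve

Let $k_0=\overline{\mathbb F}_2$, and let $F\in k_0[x]$ be separable of degree $9$. The smooth projective curve $Z:u^3=F(x)$ has genus $7$. Its automorphism $\rho:u\mapsto\zeta u$, of order $3$, has nine fixed points. The cubic differential $\eta=(dx)^3/u^2$ vanishes to order $4$ at each of them and has no other zero or pole.

Write $\wp(y)=y^2+y$. Separable double covers correspond to classes of functions modulo the image of $\wp$. A pole of odd order $m$ gives conductor $m+1$.

**Lemma 16.** *Let $R\supset k_0$ be an algebraically closed field, or a complete discrete valuation ring with algebraically closed residue field. Let $D$ be an effective relative divisor on $Z_R$, and let $\Psi$ be a section of $\mathcal O(D)/\mathcal O$. Then there is a $\mathbb Z/2\mathbb Z$-torsor over $Z_R\setminus D$ given near $D$ by $\wp(y)=\psi$, where $\psi$ has principal part $\Psi$.*

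*Proof:* Choose $Q\in Z(k_0)$ disjoint from $D$, with local parameter $w$. Since $Z_R\setminus Q$ is affine, $\Psi$ lifts to a section $\psi$ of $\mathcal O(D)$ on it. Now
$$H^1(Z_R,\mathcal O)=R((w))\big/\big(R[[w]]+\mathcal O(Z_R\setminus Q)\big).$$
On this group, $\wp$ is given by an étale, hence surjective, endomorphism of $\mathbb G_a^7$. So it is surjective on $R$-points. We can therefore add an element of $\mathcal O(Z_R\setminus Q)$ to $\psi$ so that $\psi\in\wp(R((w)))+R[[w]]$. The torsor $\wp(y)=\psi$ then extends across $Q$. $\square$

Let $P=(x_0,u_0)$ be the generic point of $Z$. Put $B=k_0(x_0,u_0)^{1/4}$, and let $a$ be an indeterminate. Over an algebraic closure of $B(a)$, Lemma 16 gives a class $\alpha$ ramified only at $P$, with principal part
$$\phi=\frac{u_0^2}{(x-x_0)^3}+\frac a{x-x_0}.$$
Put $\beta=\rho^*\alpha+\rho^{2*}\alpha$. The three conjugates of $\beta$ under $\rho$ have sum zero, and each has a conductor of degree $8$. They define a $(\mathbb Z/2\mathbb Z)^2$-cover $C\to Z$. It is Galois over the $x$-line with group $\mathfrak A_4$. Its genus satisfies $2g-2=4\cdot12+3\cdot8$, so $g=37$.

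Let $K$ be a finite extension of $B(a)$ over which the cover, its automorphisms and the $3$-torsion of its Jacobian are defined. Then $C$ has stable reduction at every discrete valuation of $K$. In particular, potentially good reduction is good reduction.

### 6.2 Proof of Theorem 4

**Lemma 17.** *Consider the following discrete valuations of $B(a)$:*

*(i) those defined by the closed points of $\operatorname{Spec}B[a]$;*

*(ii) for each place $v$ of $B/k_0$, one suitably chosen extension of $v$.*

*At every valuation of $K$ above one of these, $C$ has good reduction. After an extension $R$ of the valuation ring, the smooth model is finite over $Z_R$ and generically étale on the special fibre.*

*Proof:* We take $R$ complete with algebraically closed residue field, and enlarge it when needed. Let $\bar P$ be the reduction of $P$. Choose $z\in k_0(Z)$ regular and étale at $\bar P$. We take $z=x$ in case (i), and $z=u$ if $\rho$ fixes $\bar P$. Put $z_0=z(P)$.

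Expand $\phi$ in powers of $z-z_0$ and replace the term of degree $-2$ by its square root. This shows that $\alpha$ is represented at $P$ by
$$\phi_0(z)=\frac{c_3}{(z-z_0)^3}+\frac{c_1}{z-z_0},\qquad c_3=\frac{(dz)^3}{\eta}(P)\in k_0(x_0,u_0),$$
where $c_1\in B[a]$ has degree $1$. We now represent the local classes of $\beta$ by a principal part $\Psi$ on $Z_R$ whose reduction has a conductor of degree $8$.

*Suppose that $\bar P$ is not fixed by $\rho$.* Then $c_3$ is a unit. In case (i), $c_1=a$ is integral. In case (ii), we choose the Gauss extension of $v$ in the variable $c_1$. The principal parts of $\rho^*\phi_0$ at $\rho^{-1}P$ and of $\rho^{2*}\phi_0$ at $\rho^{-2}P$ give $\Psi$. Its reduction has two poles of order $3$.

*Suppose that $\bar P$ is fixed by $\rho$.* Scale $v$ so that $v(z_0)=1$. Then $v(c_3)=-4$. The element $\theta=(c_3z_0)^{1/4}$ lies in $B$ and has valuation $-3/4$. Choose the Gauss extension of $v$ in the variable $c_1+\theta$. Near $\bar P$, the local classes of $\beta$ are those of
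$$\Phi=\phi_0(\zeta z)+\phi_0(\zeta^2z)=\sum_{j\ge1,\ 3\nmid j}\Big(c_1z_0^{\,j-1}+\tbinom{j-1}2c_3z_0^{\,j-3}\Big)z^{-j}.$$
Put $\Psi=\Phi+\theta/z+(\theta/z)^4$, which has the same class as $\Phi$. In $\Psi$, the coefficient of $z^{-1}$ is $c_1+\theta$, and the coefficient of $z^{-7}$ is a unit. All other coefficients have positive valuation. For $j=4$ this follows from the choice of $\theta$, and for $j=5$ from the fact that $\binom42$ is even.

Hence $z^4(z^2+z_0z+z_0^2)^3\,\Psi\in R[z]$. So $\Psi$ defines a principal part on $Z_R$ along a relative divisor whose special fibre is supported at $\bar P$. Its reduction has one pole of order $7$.

In both cases, Lemma 16 gives a torsor with the same geometric local classes as $\beta$. It differs from $\beta$ by an unramified class, and every such class comes from $Z$ over $k_0$. So $\beta$ itself extends to a torsor over $Z_R\setminus D$, whose reduction has a conductor of degree $8$. The same holds for its two conjugates.

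The three reductions are nonzero and have sum zero. They therefore define a connected $(\mathbb Z/2\mathbb Z)^2$-cover of genus $37$. Consequently the normalization of $Z_R$ in $C$ has an integral special fibre whose geometric genus equals its arithmetic genus. This fibre is smooth. $\square$

Let $M$ be the pull-back of $\mathcal O(1)$ by $x_0$ to the projective curve with function field $B$. It has positive degree.

On each smooth model of Lemma 17, the different of the map $f$ to $\mathbb P^1_R$ has no vertical component. It therefore equals $f^*\big(\frac23[F=0]+2[x=x_0]\big)$. On $\mathbb P^1_R$, the divisor $[x=x_0]$ has line bundle $\mathcal O(1)+M$. Hence
$$\omega\simeq f^*\big(\mathcal O(6)+2M\big),\qquad 12\lambda\simeq\langle\omega,\omega\rangle\simeq288\,M .$$
These isomorphisms are defined over $K$, independently of the valuation. They preserve orders at all the valuations of Lemma 17.

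Suppose that a basis of a positive power of $\lambda$ had order $0$ at all these valuations. Transport it to a power of $M$ and take its norm from $K$ to $B(a)$. We obtain a basis of a positive power of $M$ over $B(a)$, of order $0$ at the valuations (i) and (ii). By (i), it does not depend on $a$. By (ii), it is then a section of a positive power of $M$ with no zero or pole. This contradicts $\deg M>0$. $\square$

## Appendix A. Calculation in terms of discriminants

**Proposition 18.** *If $n=2$, then $\Lambda_G^{2g+1}=\Lambda_{\rm hyp}^3$.*

*Proof:* Let $U$ be the scheme over $\mathbb Z$ of equations $y^2+Qy=P$ with $\deg Q\le g+1$, $\deg P\le2g+2$ and $\Delta$ invertible. Every hyperelliptic curve comes from $U$ after a faithfully flat base change.

The polynomial $\Delta=2^{-4g-4}\operatorname{disc}(Q^2+4P)$ is irreducible over $\mathbb Q$ and nonzero modulo every prime. So the units of $U$ are the $\pm\Delta^j$, and the ratio of our two sections is a rational power of $\Delta$. Both sections are invariant under isomorphisms (for $\Lambda_{\rm hyp}$, see [K, Proposition 2.2]). The substitution $(Q,P)\mapsto(cQ,c^2P)$ therefore forces the exponent to be $0$. $\square$

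Now let $p$ be prime and $\zeta$ a primitive $p$-th root of unity. Consider curves $y^p=F(x)$ of genus $g\ge2$ over $\mathbb Z[\zeta,1/p]$-schemes, where $F$ is a binary form of degree $r=pm$ with invertible discriminant. Put
$$\Omega=\bigwedge_{j=1}^{p-1}\ \bigwedge_{i=0}^{jm-2}\frac{x^i\,dx}{y^j},\qquad w=\sum_{j=1}^{p-1}j(jm-1),\qquad \nu=\frac{6w}{p(r-1)} .$$

**Proposition 19.** *Up to a rational power of a unit of $\mathbb Z[\zeta]$,*
$$\Lambda_G=\big(p^{-pr/(p-1)}\operatorname{disc}F\big)^{\nu}\,\big(p^{\,w/(p-1)-g}\,\Omega\big)^{\otimes12}.$$

*Proof:* As above, $\Lambda_G/\Omega^{12}$ is a power of $\operatorname{disc}F$ times a constant in $\mathbb Z[\zeta,1/p]^*\otimes\mathbb Q$. Invariance under $(F,y)\mapsto(c^pF,cy)$ shows that the exponent is $\nu$. It remains to find the valuation of the constant at $\pi=\zeta-1$.

Take $F=1+\pi^px^{r-1}$, viewed as a form of degree $r$. Its discriminant is $\pi^{pr}$ times a $\pi$-adic unit. The substitution $y=1+\pi z$ gives a smooth model in $\mathbb P(1,1,m)$, with reduction $z^p-z=x^{r-1}$. By adjunction, the forms $x^iz^j\,dx/y^{p-1}$ with $i+mj\le(p-1)m-2$ are a basis of its differentials. Their exterior product is $\pm\pi^{w-(p-1)g}\Omega$. Since $\operatorname{Ord}_s(\Lambda_G)=0$ for this curve, the constant is as stated. $\square$

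## Appendix B. Cases of equality

**Cyclic groups.** Over $\mathbb C((t))$, consider
$$y^n=\prod_{i=1}^{l}(x-it)^{e_i}\prod_{i=l+1}^{r}(x-i)^{e_i},\qquad 2\le l\le r-2,$$
where the $e_i$ are prime to $n$ and their sum is divisible by $n$. After a base change there is a semistable model whose special fibre has two smooth components. They meet in $q=\gcd(n,e_1+\dots+e_l)$ points. At every node of the regular model, $h'_\chi=l-1$ and $h''_\chi=r-l-1$ for all $\chi\ne\mathbf 1$.

- If $n=p$, $l=2$ and $e_1+e_2\equiv0 \pmod p$, then Corollary 14 gives equality in the lower bound of Theorem 1(b).
- If $r=2l$ and $q=1$, we get equality in the upper bound of Theorem 2, and in that of Theorem 1(b) when $n$ is prime. Such exponents exist whenever $n$ or $l$ is odd.

For $p\ge5$, all three degenerations of $y^p=x(x-1)(x-t)$ over $\mathbb C(t)$ are of the second kind. This complete family has genus $g=p-1$ and satisfies $12\deg\lambda=\frac13(g^2+2g)\deg\delta$. Hence no other choice of sections can lower the order of growth $g^2$ in Theorem 1(a).

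**The constant $g^2$.** Let $g$ be even and $m=g+1$. Consider $y^2=x^{2m}+1$ over a large finite extension of $\mathbb Q_2$, with the group $G$ of maps $(x,y)\mapsto(\pm x,\pm y)$.

The substitution $x=2^{1/m}\xi$, $y=1+2z$ gives $z^2+z=\xi^{2m}$. Its reduction is a component of genus $g/2$, on which $(-x,y)$ acts trivially. The automorphism $(x,y)\mapsto(1/x,y/x^m)$ gives a second component of genus $g/2$, on which $(-x,-y)$ acts trivially. So the stable fibre consists of these two curves, meeting in one point.

The group acts on their first cohomology groups through two different characters. Thus at every node of the regular model we have $q=1$, $e=g^2$, and $b_\chi=0$ for all $\chi\ne\mathbf 1$. Theorem 13 and (5) give $\operatorname{Ord}_s(\Lambda_G)=g^2\delta_s$.
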